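\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cP{\mathcal{P}}
\def\fA{\mathfrak{A}}
\def\fb{\mathfrak{b}}
\def\Nm{\mathop{\rm Nm}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Observation}{Observation}
\newtheorem*{MainResult}{Main Result}

\begin{document}

\begin{center}
{\large\bf The generalized Pillai equation $r a^x - s b^y = c$ with unknown bases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We count the solutions of $r a^x - s b^y = c$ when only $r$, $s$, $c$ are given and both bases and both exponents are unknown. Pillai conjectured that, apart from the case $x=y=2$, there are finitely many. We show that the number of solutions with $\min(x,y) \le d$ is bounded by a polynomial in $d$, with no restriction on their size, and that the number with $a^x \le X$ is $O((\log X)^4)$. We also prove the conjecture, for all $r$, $s$, $c$, when $a$ lies within $a^{1-\delta}$ of an integer composed of given primes.
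\end{abstract}

\bigskip

\section{Introduction}

This paper concerns the number of solutions of
$$ r a^x - s b^y = c \eqno{(1)}$$
in integers $a,b,x,y \ge 2$ with $(x,y) \ne (2,2)$, where $r>0$, $s>0$ and $c \ne 0$ are given integers. Solutions with the same value of $a^x$ are counted once. Pillai's conjecture is that this number is finite. For $r=s=1$ it says that the gaps between consecutive perfect powers tend to infinity. See \cite{W} for its history and \cite{MSS} for recent work.

When the bases are given, the number of solutions is well understood. Scott and Styer \cite{ScSt} showed that, even with arbitrary signs and with zero exponents allowed, four or more solutions occur in only finitely many families. When the bases are unknown, the principal results are the following.

(A) The conjecture holds when $r=s=|c|=1$ (Tijdeman \cite{T}; the equation was later solved by Mih\u{a}ilescu \cite{Mih}). For $r=s=1$ it is not known for any other $c$.

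(B) Let $f \in \Z[z]$ have degree $n \ge 2$ and no repeated root, and let $H$ bound $s$ and the absolute values of the coefficients of $f$. For given $m \ge 2$ with $(m,n) \ne (2,2)$, the equation $f(a)=sb^m$ has finitely many solutions, and they can be bounded effectively (Siegel, Baker). If $|b| \ge 2$, then $m$ is also bounded (Schinzel and Tijdeman \cite{SchT}). B\'erczes, Evertse and Gy\H{o}ry \cite[Theorems 2.1 and 2.3]{BEG} give
$$ m \le (10n^2)^{40n} H^{11n}, \qquad \log |a| \le (6n)^{14m^3n^3} H^{8m^2n^3} \quad (m \ge 3). \eqno{(2)}$$

(C) The conjecture holds when $a$ is composed of given primes (Shorey and Tijdeman; see \cite[Chapter 12]{ShT}).

(D) For given $f$ and $m$, Evertse and Silverman \cite{ES} bound the number of solutions of the equation in (B). For (1) their bound grows at least exponentially with the smaller exponent.

Thus (B) and (D) give only an exponential bound for the number of solutions of (1) with $\min(x,y) \le d$. We replace it by a polynomial one.

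Throughout, $C$ and the implied constants are effectively computable and, unless otherwise stated, depend only on $r$, $s$, $c$. The value of $C$ may change from line to line, and {\it large} means greater than such a constant. We write $h(\alpha)$ for the absolute logarithmic height. The {\it associate} of (1) is the equation $s b^y - r a^x = -c$, which is of the same type.

\begin{Observation}
Only finitely many solutions of (1) have $xy$ divisible by a prime below a given bound.
\end{Observation}

Indeed, if such a prime divides $x$, then (B) bounds $y$, then $x$, and then $a$ and $b$. The same holds with $x$ and $y$ exchanged. We may also absorb factors of the exponents into the bases, and this gives the following.

\begin{Observation}
All but finitely many solutions of (1) come from solutions of
$$ r a^p - s b^q = c, \qquad a, b \ge 2, \eqno{(3)}$$
or of its associate, where $p \le q$ are large primes, one dividing $x$ and the other dividing $y$.
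\end{Observation}

\begin{MainResult}
Let $r$, $s$, $c$ be given. There is an absolute constant $\kappa$ such that (1) has $O(d^{\kappa})$ solutions with $\min(x,y) \le d$. It has $O((\log X)^4)$ solutions with $a^x \le X$.

For any $\delta>0$ and any finite set of primes, (1) has only finitely many solutions in which $a$ differs by at most $a^{1-\delta}$ from a positive integer composed of those primes.
\end{MainResult}

The Main Result is contained in Theorems 3 and 4 of Section 5. It does not prove Pillai's conjecture. The first paragraph limits the number of solutions but does not exclude infinitely many. We know of no earlier bound that is polynomial in $d$ or in $\log X$. The second paragraph extends (C) from a set of $(\log X)^{O(1)}$ bases up to $X$ to a set of $\gg X^{1-\delta}$ bases, which can be taken to include all the numbers $2^k \pm 1$.

The main step is Theorem 2. It shows that, for a large prime $p$, equation (3) has at most $p^5$ solutions for all exponents $q>p^{150}$ {\it together}, although (2) allows $q$ to be exponential in $p$. The exponential arises from the class number and regulator of $\Q((c/r)^{1/p})$. We share this cost among about $p/5$ solutions, which may have different exponents and very different sizes. The tool is Lemma 5, which bounds the number of roots that a group generated by numbers near 1 can have in a number field.

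Several ideas are borrowed. The gain from numbers near 1 in linear forms in logarithms is due to Shorey \cite{Sh}. Treating many perfect powers at once by simultaneous linear forms is due to Loxton \cite{Lo}. The proof of Lemma 5 uses Laurent's interpolation determinants \cite{La}, Fel'dman's binomial polynomials and Philippon's zero estimate \cite{Ph}, and it selects an extremal subgroup as in Philippon and Waldschmidt \cite{PW}. Theorem 1, on given exponents, combines Runge's method with a pigeonhole argument on $q$-th power classes, in the spirit of work on Catalan's equation \cite{Mih}. A polynomial bound for given exponents should also be obtainable from the quantitative Mordell theorem of Yu, Yuan and Zhou \cite{YYZ} together with a descent. That theorem treats one curve at a time and does not give Theorem 2.

\section{Preliminary Lemmas}

In Lemmas 1 to 4, $p$ is a large prime. The exponent $q$ in (3) need not be prime unless we say so.

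\begin{Lemma}
If (3) holds with $q \ge p$, then $q>p$ and $q \le C \log a \log q$. In particular $\log a \ge \sqrt q$.
\end{Lemma}

\begin{proof}
By Matveev's theorem \cite{Ma}, if $\alpha_1, \alpha_2, \alpha_3$ are positive rationals, $|k_i| \le q$, and $\prod \alpha_i^{k_i} \ne 1$, then
$$\log \Big|\prod \alpha_i^{k_i} -1\Big| \ge -C \log q \prod \max(1,h(\alpha_i)).$$
We have $0<|s b^q/(ra^p) - 1| \le |c| a^{-p}$ and $q \log b \le Cp \log a$. If $p=q$, the numbers $b/a$ and $s/r$ give $p \le C \log p$, which is false for large $p$. In general the numbers $a$, $b$ and $s/r$ give $p \le C \log b \log q$, and so $q \le C \log a \log q$.
\end{proof}

Put $\gamma=c/r$. Let $\theta$ be an irrational root of $z^p-\gamma$, let $g$ be its monic minimal polynomial, and let $F=\Q(\theta)$ have degree $n$ and class number $h_F$. If $\gamma \ne \pm 1$, then $n=p$. If $\gamma=\pm 1$, then $n=p-1$ and $F$ is cyclotomic. All conjugates of $\theta$ have the same modulus, which is at most 2. Let $\cS$ consist of the infinite places of $F$ and the primes dividing $prsc$, and let $\cO$ be the ring of $\cS$-integers. The discriminant of $g$ is a unit of $\Z[1/prsc]$, so $\cO=\Z[1/prsc][\theta]$.

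For any number field $F$ we write $F_\R=F \otimes \R$. This is a product of copies of $\R$ and $\C$, on which $\exp$ acts coordinatewise. Each embedding $\sigma: F \to \C$ extends to $F_\R$, and we put $\|\omega\|=\max_\sigma |\sigma \omega|$. Our field has at most one real place, so each of its nonzero elements is, up to sign, an exponential. Let
$$ \cU = \{ \omega \in F_\R : \exp \omega \in \cO^* \}. $$

\begin{Lemma}
We have $h_F \le p^{0.51p}$. The group $\cU$ is free abelian of rank $\rho \le 1.01p$. It has a basis $\omega_1, \dots, \omega_\rho$ for which there are numbers $A_i \ge \max(1, \|\omega_i\|, h(\exp \omega_i))$ with $A_1 \cdots A_\rho \le p^{6p}$.
\end{Lemma}

\begin{proof}
Only $p$ and the primes dividing $rc$ can ramify in $F$, the latter tamely. So the discriminant satisfies $|D_F| \le (pr|c|)^p$. Every ideal class contains an ideal of norm at most $|D_F|^{1/2}$, and hence $h_F \le |D_F|^{0.505} \zeta(1.01)^n \le p^{0.51p}$.

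Over $\Q_\ell$, the polynomial $z^p-\gamma$ is either irreducible or factors in the same way as $z^p-1$. The irreducible factors of $(z^p-1)/(z-1)$ have degree at least $\log p/\log \ell$ if $\ell \ne p$, and degree $p-1$ if $\ell=p$. So $\cS$ contains $O(p/\log p)$ finite primes, and $|\cS| \le 0.6p$.

Let $r_2$ be the number of complex places. The elements of $\cU$ whose exponential is a root of unity form a lattice $\cU_0$, which contains $(2\pi i \Z)^{r_2}$ with finite index. It therefore has a triangular basis with $\|\omega\| \le 2\pi$, and for these basis elements we take $A_i=2\pi$. The quotient $\cU/\cU_0$ is $\cO^*$ modulo torsion. So $\rho=r_2+|\cS|-1 \le 1.01p$.

By \cite[Lemma 1]{BG}, there are fundamental $\cS$-units $\varepsilon_i$ with $\prod h(\varepsilon_i) \le (|\cS|!)^2 R_\cS$, where $R_\cS$ is the $\cS$-regulator. By \cite[Section 3]{BEG},
$$ R_\cS \le |D_F|^{1/2} (\log |D_F|)^{n-1} \prod_{\mathfrak{p} \in \cS} \log \Nm \mathfrak{p} \le p^{2p}, \qquad h(\varepsilon_i) \ge \frac{2}{n (\log 3n)^3} \ge p^{-2}. $$
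Complete the basis with the principal logarithms of the $\pm \varepsilon_i$. These satisfy $\|\omega\| \le n h(\varepsilon_i)+\pi \le p^3 h(\varepsilon_i)$, so we may take $A_i=p^3h(\varepsilon_i)$. The product of all the $A_i$ is at most $(2\pi)^p p^{1.8p} p^{1.2p} p^{2p} \le p^{6p}$.
\end{proof}

\begin{Lemma}
Suppose (3) holds, and let $\fA=(a-\theta)\cO$. Then $\fA$ is the $q$-th power of an ideal. Its prime factors are unramified, have degree one, and lie over distinct rational primes. If $\fA'=(a'-\theta)\cO$ for an integer $a' \ne a$, then $\Nm(\fA+\fA') \le |a-a'|$.
\end{Lemma}

\begin{proof}
We have $\cO/\fA \cong \Z[1/prsc]/(g(a))$, and $\cO/(\fA+\fA')$ is a quotient of $\Z[1/prsc]/(a-a')$. This gives the last two statements. It also shows that the exponent of a prime factor of $\fA$ equals the exponent in $g(a)$ of the rational prime below it. If $n=p$, then $g(a)=(s/r)b^q$. If $n=p-1$, then $(a-\gamma)g(a)=(s/r)b^q$, and the two factors on the left are coprime away from $p$. In both cases the exponents are multiples of $q$.
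\end{proof}

\begin{Lemma}
Let $\omega'_1, \dots, \omega'_t \in F_\R$. Suppose that $\exp \omega'_i$ lies in $F$ and generates the $q_i$-th power of a fractional ideal $\fb_i$ of $\cO$. Let $Q$ be a common multiple of the $q_i$. There is a subgroup $M \subseteq \Z^t$ of index at most $h_F$ such that, for each $m \in M$, some $\omega \in Q^{-1}\cU$ satisfies
$$ \exp\Big(\omega + \sum m_i \omega'_i/q_i\Big) \in F. $$
\end{Lemma}

\begin{proof}
Let $M$ consist of those $m$ for which $\prod \fb_i^{m_i}$ is principal. Write a generator as $\exp \omega''$, and put $\omega=\omega''-\sum m_i \omega'_i/q_i$. Then $\exp(Q\omega) \in \cO^*$.
\end{proof}

For the next lemma we need Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph}. We use it without multiplicities, for the group $G=\C^v \times \C^*$ with each factor embedded in the projective line. It reads as follows.

\medskip
\noindent
{\it Let $\Sigma \subset G$ be finite and contain the identity. Suppose a nonzero polynomial, of degrees at most $T_1, \dots, T_v, S$ in the $v+1$ variables, vanishes at every sum of $v+1$ elements of $\Sigma$. Then there is a subspace $W \subseteq \C^v$, of dimension $w$ say, for which one of the following holds. In both, $J$ is any set of coordinates onto which $W$ projects bijectively.}

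(a) {\it $w<v$, and $\Sigma$ meets $k$ cosets of $W \times \C^*$, where}
$$k\,(w+1)! \prod_{j \in J} T_j \le (v+1)!\, T_1 \cdots T_v.$$

(b) {\it $\Sigma$ meets $k$ cosets of $W \times \{1\}$, where}
$$k \prod_{j \in J} T_j \le (v+1)!\, S\, T_1 \cdots T_v.$$

\begin{Lemma}
Let $F$ be any number field. Let $\omega_1, \dots, \omega_N \in F_\R$ satisfy $\exp \omega_i \in F$, and let $1 \le \nu_1 \le \dots \le \nu_N$ and $A_1, \dots, A_N$ be real numbers with
$$ A_i \ge \nu_i, \qquad A_i \ge h(\exp \omega_i), \qquad \|\omega_i\| \le A_i e^{1-\nu_i}. $$
Let $Q \ge 3$ be an integer, and put
$$ \eta(\lambda)=\exp\Big(\sum \lambda_i \omega_i\Big), \qquad \Lambda=\{\lambda \in Q^{-1}\Z^N : \eta(\lambda) \in F\}. $$
Suppose that, whenever $\lambda \in \Lambda$ is nonzero, $\eta(\lambda)=1$, and $\lambda_j$ is the last nonzero coordinate of $\lambda$, one of the following holds:

{\rm (i)} $\nu_j=1$ and $\lambda_j \in \Z$;

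{\rm (ii)} $\lambda$ has another nonzero coordinate, and $\nu_j \ge Q \nu_{j-1}$.

\noindent Then, with $P=100(N+2)$,
$$ [\Lambda:\Z^N] \le (P^7 \log Q)^{N+1} \prod_{i=1}^N \frac{A_i}{\nu_i}. \eqno{(4)}$$
\end{Lemma}

The hypothesis on relations holds trivially if the $\exp \omega_i$ are multiplicatively independent. Note that each number has its own measure $\nu_i$ of closeness to 1, and that the loss per number is polynomial in $N$.

\begin{proof}
{\it Step 1: parameters.} Let $L$ be an integer that is sufficiently large in terms of all the data. Put
$$ S=\lceil P^2 \log Q \rceil, \qquad T=P^3L, \qquad D=SP^2L, \qquad T_i=\min(T, \lfloor P^2D/\nu_i \rfloor). $$
Then $T_1 \ge \dots \ge T_N$ and $D \ge PT\log Q$. Let $B$ be the set of $\lambda \in Q^{-1}\Z^N$ with $0 \le \lambda_i \le L/A_i$ for all $i$. For a subgroup $H$ of $Q^{-1}\Z^N$, put
$$ E(H) = \frac{1}{|B|}\, \#\{(\mu,\mu') \in B^2 : \mu-\mu' \in H\}. $$
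Clearly $E(H) \le |(B-B) \cap H|$. Split $B$ into cosets of $H$ and apply the Cauchy--Schwarz inequality. This shows that $E(H) \ge |B|/[Q^{-1}\Z^N:H]$. It also shows that the same count, taken for any coset of $H$ in place of $H$, is at most $E(H)$. Hence
$$ (B-B) \cap H \hbox{ meets at least } E(H)/E(H') \hbox{ cosets of any subgroup } H' \subseteq H. \eqno{(5)}$$

For a subspace $V \subseteq \C^N$, let $I(V)$ be the set of positions at which some vector of $V$ has its first nonzero coordinate. Then $V$ projects bijectively onto the coordinates in $I(V)$. On $V$, every other coordinate is a linear combination of {\it earlier} coordinates in $I(V)$. Also $W \subseteq V$ implies $I(W) \subseteq I(V)$. Put $T(V)=\prod_{i \in I(V)} T_i$, and call $V$ {\it rich} if
$$ E(\Lambda \cap V) \ge (N+2)^{\dim V+1}\, S\, T(V). $$
We will show that no subspace is rich. For $V=\C^N$ this gives
$$ [\Lambda:\Z^N] \prod \frac{L}{A_i} \le E(\Lambda) < (N+2)^{N+1} S \prod \frac{P^4SL}{\nu_i}, $$
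which implies (4).

{\it Step 2: relations.} For a subspace $W$, let $H_W=\{\lambda \in \Lambda \cap W : \eta(\lambda)=1\}$. We claim that
$$ E(H_W) \le T(W). \eqno{(6)}$$
Choose a basis of the rational span of $H_W$ in which the last nonzero coordinates are at distinct positions $j_1, \dots, j_k$. We may assume that the first nonzero coordinates are also at distinct positions $i_1, \dots, i_k$. Indeed, if two basis vectors start at the same position, we subtract a multiple of the one that ends earlier from the other, and this process terminates.

Count the elements of $(B-B) \cap H_W$ by choosing their coordinates from last to first. There is a choice only at the positions $j=j_m$. If $\nu_j=1$, then by (i) there are at most $2L+1 \le T=T_{i_m}$ possibilities. If $\nu_j>1$, then by (ii) we have $i_m<j$, and the number of possibilities is at most
$$ 2QL/A_j+1 \le 2L/\nu_{j-1}+1 \le T_{j-1} \le T_{i_m}. $$
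The $i_m$ are distinct elements of $I(W)$, so (6) follows.

{\it Step 3: a nonzero determinant.} Suppose that some subspace is rich, and choose a rich $V$ of least dimension $v$. Since $E(\{0\})=1$, we have $v \ge 1$. Write $I=I(V)$, and let $\Sigma=(B-B) \cap \Lambda \cap V$. Map $\Sigma$ into $\C^I \times \C^*$ by $\lambda \mapsto ((\lambda_i)_{i \in I}, \eta(\lambda))$, using any embedding of $F$. Suppose a nonzero polynomial of degrees at most $(T_i)_{i \in I}$ and $S$ vanishes at all sums of $v+1$ of these points. Apply the zero estimate, regarding $W$ as a subspace of $V$ and taking $J=I(W)$.

In case (a), (5) gives
$$ \frac{E(\Lambda \cap V)}{E(\Lambda \cap W)} \le (N+2)^{v-w}\, \frac{T(V)}{T(W)}. $$
So $W$ is rich, contrary to the choice of $V$. In case (b), (5) and (6) give $E(\Lambda \cap V) \le (v+1)!\, S\, T(V)$, so $V$ is not rich. Thus there is no such polynomial.

Give the monomial $\prod \lambda_i^{\tau_i}$ the {\it weight} $\sum \tau_i/T_i$. Consider the functions
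$$ \lambda \mapsto \eta(\lambda)^j \prod_{i \in I} \binom{Q\lambda_i}{\tau_i}, \qquad 0 \le j \le S, \quad \tau_i \ge 0, \quad \sum_{i \in I} \frac{\tau_i}{T_i} \le 1. \eqno{(7)}$$
Their number $R$ is asymptotic to $(S+1)T(V)/v!$ as $L \to \infty$. They are linearly independent on the sums of $v+1$ elements of $\Sigma$. So $R$ of these sums give a nonzero determinant $\Delta \in F$, with one row for each function and one column for each sum.

Each of these sums has $|\lambda_i| \le (N+1)L/A_i$, and therefore
$$ S \sum_{i=1}^N |\lambda_i| A_i \le 10^{-4} D. \eqno{(8)}$$
The binomial coefficients in (7) are integers, and $h(\eta(\lambda)) \le \sum |\lambda_i|A_i$. By the product formula, some embedding $\sigma$ satisfies
$$ \log |\sigma \Delta| \ge -10^{-4} DR. \eqno{(9)}$$

{\it Step 4: the determinant is small.} We have $|Q\lambda_i| \le QT$ and $\sum \tau_i \le T$. So the product of binomial coefficients in (7) is at most
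$$ \prod_{i \in I} \frac{(2QT)^{\tau_i}}{\tau_i!} \le (2Q)^T e^{NT} \le e^{D/100} $$
in absolute value. Let $\psi(\lambda)$ be the sum of $\lambda_i \sigma\omega_i$ over those $i$ with $T_i=T$. Then
$$ \sigma \eta(\lambda)^j = e^{z_0} \prod_{T_i<T} e^{z_i}, \qquad z_0=j\psi(\lambda), \quad z_i=j\lambda_i \sigma\omega_i. $$
By (8), the $|z_i|$, including $|z_0|$, have sum at most $10^{-4}D$, and $|z_i| \le 10^{-4}De^{1-\nu_i}$ for $i \ne 0$.

Replace $e^{z_0}$ by the terms of degree less than $D$ in its Taylor series. Replace each other $e^{z_i}$ by the terms of degree less than $2D/\nu_i$. The tail of the series for $e^z$ from degree $k$ on is at most $e^{|z|}(e|z|/k)^k$. This is at most $e^{|z|-D}$ in each case, because $e|z_0|/D \le e^{-1}$ and $e|z_i|\nu_i/(2D) \le e^{-\nu_i/2}$. So the matrix of $\sigma\Delta$ is $M_1+M_2$, where $M_1$ is formed from the truncated series, the entries of $M_1$ are at most $e^{0.02D}$, and those of $M_2$ are at most $e^{-0.98D}$.

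We bound the rank of $M_1$. Each of its rows is given by a combination of functions $\psi^k \phi$, where $k<D$ and $\phi$ is a monomial of weight at most $1+3N/P^2 \le 1+1/N$. On $V$ we may eliminate the coordinates outside $I$. This does not raise weights, since the $T_i$ are nonincreasing.

If $\psi$ vanishes on $V$, the rank is at most $(e+o(1))T(V)/v!$. Otherwise $\psi$ is, on $V$, a nonzero combination of the coordinates $\lambda_i$ with $i \in I$ and $T_i=T$. We may then use $\psi$ in place of one of these coordinates. It occurs with degree less than $D+2T$, so the rank is at most
$$ (e+o(1))\, \frac{D+2T}{T} \cdot \frac{T(V)}{(v-1)!} \le (eN+o(1)) \Big(\frac1P+\frac{2}{P^2}\Big) R. $$
In both cases the rank of $M_1$ is less than $R/2$.

Expand $\det(M_1+M_2)$ by rows. Every nonzero term takes at least $R/2$ of its rows from $M_2$. Hence
$$ |\sigma\Delta| \le 2^R R!\, e^{0.02DR-0.49DR}. $$
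Since $\log R=O(\log L)=o(D)$, this contradicts (9).
\end{proof}

\section{The case of two given exponents}

We return to the field $F=\Q(\theta)$ of Section 2.

\begin{Theorem}
Let $p<q$ be large primes, and let $Y>0$. Then (3) has at most $(pq)^{2.7}$ solutions $(a,b)$ with $Y \le \log a \le 1.1Y$. It has at most $(pq)^6$ solutions in all.
\end{Theorem}

\begin{proof}
By (2), $\log\log a \le C(pq)^3 \log p$. So at most $(pq)^{3.3}$ intervals $[Y,1.1Y]$ cover all possible values of $\log a$, and the second statement follows from the first.

Suppose $a_1, \dots, a_t$ are distinct solutions in the given range, with $t>(pq)^{2.7}$. By Lemma 1, $Y \ge \sqrt q/2$. Let $\omega'_i$ be the principal logarithm of $a_i-\theta$ in $F_\R$, and let
$$ K=\Big\{k \in \Z^t : \exp\Big(\sum k_i \omega'_i/q\Big) \in F\Big\} \supseteq q\Z^t. $$
By Lemma 3 we may apply Lemma 4 with $q_i=Q=q$. The element $\omega$ given there is unique modulo $\cU$. So $m \mapsto \omega$ is a homomorphism from $M$ to $q^{-1}\cU/\cU$, and its kernel lies in $K$. By Lemma 2,
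$$ [\Z^t:K] \le h_F\, q^\rho \le p^{0.51p} q^{1.01p}. $$
Put $m_0=\lfloor 0.3p \rfloor \ge 0.29p$. The number of vectors in $\{0,\dots,q-1\}^t$ with exactly $m_0$ nonzero entries is
$$ \binom{t}{m_0}(q-1)^{m_0} \ge \Big(\frac{tq}{p}\Big)^{m_0} \ge (p^{1.9}q^{3.5})^{0.29p} > [\Z^t:K]. $$
So two of them are congruent modulo $K$. Reduce their difference modulo $q$ and renumber. We obtain $(k_1,\dots,k_m,0,\dots,0) \in K$, with $1 \le m \le 0.6p$ and $0<k_i<q$. Replacing every $k_i$ by $q-k_i$ if necessary, we may assume $\sum k_i/q \le 0.3p$.

Let $\Phi(z)=\prod_{i \le m} (a_i-z)^{k_i/q}$, with principal branches in $|z|<e^Y$. By the definition of $K$, there is $\beta \in F$ with $\sigma\beta=\Phi(\sigma\theta)$ for every $\sigma$. Write $\beta=u(\theta)$, where $u \in \Q[z]$ has degree less than $n$. We claim that $prc\,u \in \Z[z]$. Since $r^{1/p}\theta$ is an algebraic integer, so is $r\beta$. If $n=p$, the coefficient of $z^j$ in $u$ is ${\rm Tr}(\beta\theta^{-j})/p$, and $c\theta^{-j}$ is integral. If $n=p-1$, the ring of integers of $F$ is $\Z[\theta]$. This proves the claim.

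The polynomial $u$ interpolates $\Phi$ at the roots of $g$. So, by Hermite's formula,
$$ \Phi(z)-u(z)=\frac{g(z)}{2\pi i} \int_{|\xi|=e^Y/2} \frac{\Phi(\xi)\, d\xi}{g(\xi)(\xi-z)}. $$
On the contour we have $|\Phi(\xi)| \le (2e^{1.1Y})^{0.3p}$ and $|g(\xi)| \ge (e^Y/4)^{p-1}$. Hence $|\Phi-u| \le C^p e^{(1-0.67p)Y}$ for $|z| \le 2$. By Cauchy's inequality, the same bound holds for $|\Phi'-u'|$ when $|z| \le 1$. Now put
$$ \Psi = q \prod_{i \le m}(a_i-z) \cdot \Big(u'-u\,\frac{\Phi'}{\Phi}\Big) = q \prod_{i \le m}(a_i-z) \cdot \Big((u-\Phi)'-(u-\Phi)\frac{\Phi'}{\Phi}\Big). $$
The first expression shows that $prc\,\Psi \in \Z[z]$. The second shows that, on $|z|=1$,
$$ |prc\,\Psi| \le q\,C^p e^{0.66pY} e^{(1-0.67p)Y} < 1, $$
because $p$ and $Y$ are large and $q \le e^Y$. So $\Psi=0$. Since $u \ne 0$, this gives $u'/u=\Phi'/\Phi$. But $u'/u$ has integer residues, while $\Phi'/\Phi$ has residue $k_1/q$ at $a_1$. This contradiction proves Theorem 1.
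\end{proof}

\section{The case of one given exponent}

\begin{Theorem}
Let $p$ be a large prime. There are at most $p^5$ integers $a \ge 2$ for which (3) holds with some $b \ge 2$ and some $q>p^{150}$.
\end{Theorem}

Call these integers $a$ {\it admissible}, and fix one exponent $q$ for each of them. By Lemma 1, $\log a \ge p^{75}$. Put $t=\lfloor p/5 \rfloor$. For admissible $a$, put
$$ \alpha(a)=\frac{(a-\theta)^n}{g(a)} \in F. $$
This is not a root of unity. Otherwise all the conjugates of $\theta$ would lie on a circle with centre $a$ as well as on one with centre $0$, which is impossible since $n \ge 3$.

For the proof of Theorem 2 we need two more lemmas.

\begin{Lemma}
There are no admissible $a_1<\dots<a_t$ with either of the following properties:

{\rm (I)} no nontrivial product of powers of the $\alpha(a_i)$ is an $\cS$-unit;

{\rm (II)} $\log a_1 \ge e^{p^3}$, and $\log a_{i+1} \ge e^{p^3} \log a_i$ for $1 \le i<t$.
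\end{Lemma}

\begin{proof}
Suppose there are. Let $q_i$ be the exponent belonging to $a_i$, and let $Q=q_1 \cdots q_t$. By (2), $\log q_i \le Cp\log p$, so $\log Q \le p^3$.

We apply Lemma 5 with $N=\rho+t$. For $i \le \rho$, take the $\omega_i$ and $A_i$ of Lemma 2, with $\nu_i=1$. For $1 \le i \le t$, take
$$ \omega_{\rho+i}=n \log\Big(1-\frac{\theta}{a_i}\Big)-{\rm Tr}\, \log\Big(1-\frac{\theta}{a_i}\Big), \qquad \nu_{\rho+i}=\log a_i, \qquad A_{\rho+i}=4p\log a_i, $$
with principal logarithms. Then $\exp \omega_{\rho+i}=\alpha(a_i)$ and $\|\omega_{\rho+i}\| \le 8p/a_i$. Also $h(\alpha(a_i)) \le 2n\,h(a_i-\theta) \le 4p \log a_i$. So the inequalities required in Lemma 5 hold.

Next we check the hypothesis on relations. Let $\eta(\lambda)=1$, and let $\lambda_j$ be the last nonzero coordinate of $\lambda$. If $j \le \rho$, then $\sum \lambda_i\omega_i \in \cU$, so all the $\lambda_i$ are integers and (i) holds. Suppose $j>\rho$. Under (I) this is impossible, as we see by raising the relation to the power $Q$. Under (II) we have $\nu_j \ge Q\nu_{j-1}$, and $\lambda$ has a second nonzero coordinate because $\alpha(a_{j-\rho})$ is not a root of unity. So (ii) holds.

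By Lemma 3, $\alpha(a_i)$ generates the $q_i$-th power of a fractional ideal of $\cO$. By Lemma 4, for each $m \in M$ the group $\Lambda$ contains a vector whose last $t$ coordinates are $m_1/q_1, \dots, m_t/q_t$. Hence $[\Lambda:\Z^N] \ge Q/h_F$.

On the other hand, $N+1 \le 1.3p$ and $P^7 \log Q \le p^{11}$. So (4) and Lemma 2 give
$$ Q \le p^{0.51p} \cdot p^{14.3p} \cdot p^{6p} \cdot (4p)^t \le p^{22p}. $$
But $Q>p^{150t} \ge p^{25p}$, a contradiction.
\end{proof}

\begin{Lemma}
For any $Y>0$, at most $p$ admissible integers $a$ satisfy $Y \le \log a<2Y$.
\end{Lemma}

\begin{proof}
Suppose there are more. Then $Y \ge p$.

We first discard the few $a$ for which the primes in $\cS$ contribute too much. Let $\ell$ be a prime dividing $prsc$, and let $v_\ell$ be the $\ell$-adic valuation. If $\ell \mid a$, then $v_\ell(ra^p-c)=v_\ell(c)$. If $a \ne a'$ are both prime to $\ell$, then, since $\ell \not\equiv 1 \bmod p$,
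$$ \min\big(v_\ell(ra^p-c),\, v_\ell(ra'^p-c)\big) \le v_\ell\big(r(a^p-a'^p)\big) \le v_\ell\big(rp(a-a')\big). $$
So at most one $a$ in our range has $ra^p-c$ divisible by a power of $\ell$ exceeding $e^{3Y}$. Discard it, for each $\ell$. At least $t$ integers $a_1, \dots, a_t$ remain.

Put $\fA_i=(a_i-\theta)\cO$. Its norm is the part of the integer $rg(a_i)$ prime to $prsc$, and $rg(a_i)$ divides $ra_i^p-c$. Hence
$$ \Nm \fA_i \ge (e^Y/2)^{p-1} e^{-CY} > e^{pY/2}. \eqno{(10)}$$

By Lemma 6, some product $\prod \alpha(a_i)^{k_i}$, with the $k_i$ not all zero, is an $\cS$-unit. Then $\prod \fA_i^{nk_i}$ is generated by a rational number. Let $\ell$ be a prime not dividing $prsc$. By Lemma 3, at most $t<n$ primes above $\ell$ divide some $\fA_i$, and they are unramified of degree one. So some prime above $\ell$ divides none of the $\fA_i$, and the rational number is a unit at $\ell$. It follows that $\prod \fA_i^{k_i}=\cO$.

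Choose $i$ with $|k_i|$ greatest. Then $\fA_i$ divides $\prod_{j \ne i} \fA_j$, and so it divides $\prod_{j \ne i}(\fA_i+\fA_j)$. By Lemma 3, $\Nm \fA_i \le e^{2Y(t-1)}<e^{pY/2}$. This contradicts (10).
\end{proof}

\begin{proof}[Proof of Theorem 2]
Consider the integers $j \ge 0$ for which some admissible $a$ has $2^j \le \log a<2^{j+1}$. If there were more than $p^4$ of them, we could choose $t$ of them with $j_1 \ge 2p^3$ and $j_{i+1} \ge j_i+2p^3+1$. The corresponding integers $a_i$ would have property (II), contrary to Lemma 6. So there are at most $p^4$ such $j$. By Lemma 7, each accounts for at most $p$ admissible integers.
\end{proof}

\section{The case of unrestricted exponents}

\begin{Theorem}
For $d \ge 2$, equation (1) has $O(d^{1100})$ solutions with $\min(x,y) \le d$. For $X \ge 3$, it has $O((\log X)^4)$ solutions with $a^x \le X$.
\end{Theorem}

\begin{proof}
By Observation 2 and Lemma 1, it is enough to count the solutions of (3) with large primes $p<q$. The associate is treated in the same way.

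For the first statement we have $p \le d$. For each $p$, Theorem 2 allows at most $p^5$ solutions with $q>p^{150}$. Theorem 1 allows at most $p^{150} \cdot p^{906}$ solutions with $q \le p^{150}$. Summing over $p$ gives $O(d^{1057})$.

For the second statement we have $p \log a \le C\log X$. By Lemma 1, $pq \le C \log X \log q$, and so
$$ pq \le Z = C \log X \log\log X. $$
There are at most $Z$ such pairs of primes. The possible values of $\log a$ are covered by $O(\log\log X)$ intervals $[Y,1.1Y]$. By Theorem 1, the number of solutions is $O(Z^{3.7} \log\log X)$, which is $O((\log X)^4)$.
\end{proof}

Lemma 5 also applies with $F=\Q$, and there it gives finiteness.

\begin{Theorem}
Let $\cP$ be a finite set of primes, and let $0<\delta \le 1$. Consider the solutions of (1) for which
$$ |a-u| \le a^{1-\delta}, \qquad h(u) \le \delta^{-1} \log a $$
for some positive rational $u$ composed of primes in $\cP$. There are finitely many such solutions, and they can be bounded effectively in terms of $r$, $s$, $c$, $\cP$ and $\delta$.
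\end{Theorem}

\begin{proof}
In this proof the constants may also depend on $\cP$ and $\delta$. Choose $a_0>2|c|$ with $a_0^\delta \ge e$. Enlarge $\cP$ so that it contains the primes dividing $rsc$ and the primes up to $a_0$.

If $a$ is composed of primes in $\cP$, then $ra^x=r'a'^3$ with $r'$ in a finite set. Applying (B) to $r'z^3-c$ bounds $y$ and then $a'$. The same argument applies if $b$ is composed of primes in $\cP$. So we may assume that each of $a$ and $b$ has a prime factor outside $\cP$. Then $a>a_0$, and by (1) such a prime factor cannot divide both $a$ and $b$. Hence the primes in $\cP$, together with the two numbers
$$ a/u, \qquad sb^y/(ra^x), $$
are multiplicatively independent. By Observation 1, we may also assume $y \ge 3$.

Apply Lemma 5 to the real logarithms of these $N=|\cP|+2$ numbers, with $Q=y$. For a prime $\ell \in \cP$, take $\nu=1$ and $A=2\log \ell$. Since $|\log(a/u)| \le 2a^{-\delta}$, for $a/u$ we may take $\nu=\delta \log a$ and $A=2\delta^{-1}\log a$. The logarithm of the last number is at most $2|c|a^{-x}$ in absolute value, so for it we may take $\nu=x\log a$ and $A=Cx\log a$. Every ratio $A/\nu$ is bounded.

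Now $b=\eta(\lambda)$ for some $\lambda \in y^{-1}\Z^N$ with last coordinate $1/y$. So $[\Lambda:\Z^N] \ge y$, and (4) gives $y \le C(\log y)^{N+1}$. Thus $y$ is bounded, and Observation 1 completes the proof.
\end{proof}

If $u$ is a positive integer with $|a-u| \le a^{1-\delta}$, then $u \le 2a$. So the condition on $h(u)$ holds when $\delta \le 1/2$, which we may always assume. This gives the second paragraph of the Main Result. Allowing rational $u$ also covers the bases $a=(m^k-1)/(m-1)$ for any given $m \ge 2$.

\medskip
\noindent
{\it Comment on what remains:} In the proof of Lemma 6, each solution contributes a factor of about $q$ to the index, against a total cost of $p^{O(p)}$. When $q$ is a fixed power of $p$, a number of solutions proportional to $p$ is therefore needed to reach a contradiction. The method says nothing against a single solution for each of infinitely many pairs $(p,q)$, and that is what a proof of Pillai's conjecture would have to exclude. We have made no attempt to optimize the exponents 4, 150 and 1100.

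\end{document}
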